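\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\T}{\mathtt{T}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Gaussian approximation, Laplace expansion, and coverage\\ of generalized posteriors without regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernstein--von Mises theorems for generalized posteriors usually require the expected loss to have a unique minimizer with a nonsingular Hessian. Singular learning theory requires instead that the variance of the excess loss be controlled by its mean, which can fail under misspecification. We remove both requirements. For i.i.d.\ data and any sufficiently smooth loss on a compact parameter space, of finite or infinite dimension, we couple the generalized posterior to the one obtained by replacing the empirical process with its Gaussian limit. The total variation error tends to zero, uniformly over priors. For every real-analytic loss, we deduce a Laplace approximation with vanishing relative error, in which the coefficient of $\log n$ is rational but may be random. For the same losses, we calibrate the learning rate so that credible sets have asymptotically exact frequentist coverage, without knowledge of the singularity or the rate of convergence.
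\end{abstract}

\section{Introduction}

Given a loss $\ell$, a prior $\Pi$, and observations $X_1,\ldots,X_n$, the generalized posterior is
\[
\Pi_n(d\theta)=\frac{1}{z_n}e^{-nf_n(\theta)}\,\Pi(d\theta),\qquad f_n(\theta)=\frac1n\sum_{i=1}^n\ell(\theta,X_i).
\]
Ordinary posteriors, composite likelihood posteriors, and the loss-based updates of Bissiri et al.\ (2016) all have this form. Miller (2021) studied four basic questions about such distributions: where they concentrate, what shape they take, how $z_n$ behaves, and whether their credible sets cover. His results allow the model to be wrong. Beyond concentration, however, they are built for the case where the limit $f$ of $f_n$ has one minimizer and a positive definite Hessian there. This excludes overfitted mixtures, neural networks, Boltzmann machines with hidden units, and partially identified problems.

Singular learning theory (Watanabe, 2009, 2018) handles degenerate Hessians when the loss is analytic. It assumes that, for a minimizer $\theta_0$ of $f$ and some constant $c$,
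\begin{equation}\label{eq:bernstein}
\mathrm{Var}\big(\ell(\theta,X)-\ell(\theta_0,X)\big)\le c\,\big(f(\theta)-f(\theta_0)\big)\quad\text{for all }\theta.
\end{equation}
This is known as relatively finite variance, renormalizability, or the Bernstein condition. It typically holds for a correctly specified likelihood, and at a unique nondegenerate minimum. For a problem that is both singular and misspecified it can fail, and whether it does depends on the unknown data distribution. Watanabe (2010) worked out an example of failure and left the general case open. Nagayasu and Watanabe (2020) allowed finitely many competing optima, each satisfying \eqref{eq:bernstein} locally, and asked what happens when the assumption is dropped entirely.

We address all four questions with no assumption on the minimizers of $f$, on its Hessian, or on the relation between variance and mean.

\subsection{What is new, and an overview}

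Let $G$ be the centered Gaussian process with the same covariance as $\theta\mapsto\ell(\theta,X)$, and put
\[
\Pi_n^G(d\theta)\propto\exp\big(-nf(\theta)-\sqrt n\,G(\theta)\big)\,\Pi(d\theta).
\]
Our main result, Theorem~\ref{thm:bvm}, is that the data and $G$ can be coupled so that
\[
\E\,\|\Pi_n-\Pi_n^G\|_{\TV}\longrightarrow0 .
\]
It needs only smoothness and integrability of the loss, and it is uniform over all priors. At a regular minimum it reduces to the usual Bernstein--von Mises (BvM) theorem. In general $\Pi_n^G$ need not be close to any normal distribution. The feature of the BvM phenomenon that survives is that the posterior, at every scale, depends on the data distribution only through the mean and covariance of the loss.

This does not follow from Donsker's theorem. That theorem approximates $nf_n$ with error $o_p(\sqrt n)$, whereas the posterior reacts to errors of order one. We close the gap by showing that $\Pi_n^G$ always concentrates at rate $n^{-1/4}$ around a random point (Theorem~\ref{thm:conc}), and by constructing a coupling that is accurate on that scale.

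For every real-analytic loss we then obtain
\[
-\log z_n=n\min f_n+\Lambda\log n-M\log\log n-\log C+o_p(1),
\]
where $\Lambda$, $M$, and $C$ are functions of $G$ (Theorem~\ref{thm:laplace}). This answers the question of Watanabe and Nagayasu for the marginal likelihood. The rational number $\Lambda$ can be random, and it can differ from the usual learning coefficient with probability one.

Finally, Theorem~\ref{thm:coverage} shows that when \eqref{eq:bernstein} fails, no fixed learning rate gives level sets of the loss more than $50\%$ asymptotic coverage. It also gives one data-driven calibration that is valid for every analytic loss, and asymptotically exact unless the minimizers can be recovered without error.

The results have limits. The parameter space is compact, nonsmooth losses are not covered, and convergence is in probability for a fixed data distribution. Examples are in Section~\ref{sec:apps}, and earlier work is compared in Section~\ref{sec:previous}. Proofs of the theorems are in the supplement.

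\section{Posterior concentration}\label{sec:conc}

Throughout, $\Theta$ is a compact metric space. For a centered Gaussian process $G$ on $\Theta$ with continuous paths, write
\[
d(\theta,\theta')=\big(\E|G(\theta)-G(\theta')|^2\big)^{1/2},\qquad \omega=\E\max_\theta G(\theta).
\]
The semimetric $d$ is continuous, and $\omega$ is finite.

\begin{theorem}\label{thm:conc}
Let $h:\Theta\to\R$ be continuous, let $a>0$, and let $\Pi$ be a probability measure on $\Theta$. Put $H=h+aG$, $s=H-\min H$, and $\mu(d\theta)\propto e^{-H(\theta)}\Pi(d\theta)$. For every $L>0$,
\begin{align}
\E\log\iint\cosh\big(L\,d(\theta,\theta')\big)\,\mu(d\theta)\,\mu(d\theta')&\le 2\omega L^2/a,\label{eq:conc1}\\
\E\max_{\theta,\theta'}\big\{L\,d(\theta,\theta')-s(\theta)-s(\theta')\big\}&\le 2\omega L^2/a.\label{eq:conc2}
\end{align}
\end{theorem}

The proof is in Section~\ref{sec:pf-conc}. Taking $h=nf$ and $a=\sqrt n$, we see that two independent draws from $\Pi_n^G$ are at $d$-distance $O_p(n^{-1/4})$, whatever $f$ and $\Pi$ may be. Where $f$ does not single out a point, the noise does.

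\section{Gaussian approximation and the Laplace expansion}\label{sec:bvm}

For a learning rate $\eta>0$, let
\[
\Pi_{n,\eta}(d\theta)\propto e^{-\eta nf_n(\theta)}\Pi(d\theta),\qquad
\Pi^G_{n,\eta}(d\theta)\propto e^{-\eta(nf(\theta)+\sqrt nG(\theta))}\Pi(d\theta).
\]
We omit $\eta$ when it equals $1$. We start with an abstract result, in which the data may have any dependence structure.

\begin{theorem}\label{thm:abstract}
Let $f:\Theta\to\R$ be continuous, and let $f_1,f_2,\ldots$ be random continuous functions on $\Theta$, defined on the same probability space as $G$. Put $R_n=n(f_n-f)-\sqrt n\,G$. Suppose there are constants $0<L_n=o(n^{1/4})$ such that
\begin{equation}\label{eq:coupling}
\Delta_n:=\max_{\theta,\theta'}\big\{R_n(\theta)-R_n(\theta')-L_n\,d(\theta,\theta')\big\}\longrightarrow0\quad\text{in probability}.
\end{equation}
Then
\begin{equation}\label{eq:bvm}
\sup_{\Pi}\ \sup_{0<\eta\le1}\ \E\,\big\|\Pi_{n,\eta}-\Pi_{n,\eta}^G\big\|_{\TV}\longrightarrow0,
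\end{equation}
where the first supremum is over all priors on $\Theta$.
\end{theorem}

The proof is in Section~\ref{sec:pf-bvm}. The exponent $1/4$ cannot be increased. On the unit circle, take $f=0$, $G(\theta)=\xi^\T\theta$ with $\xi$ standard normal, and a uniform prior. The posterior has width of order $n^{-1/4}$, and a linear perturbation of size $L$ moves its mode by order $L/\sqrt n$.

From now on, $X,X_1,X_2,\ldots$ are i.i.d.\ with law $P$ on a Polish space, and $\ell(\theta,x)$ is measurable in $x$. We set $f(\theta)=\E\,\ell(\theta,X)$, and $G$ has the covariance of $\ell(\cdot,X)$. Subtracting a function of $x$ from $\ell$ shifts $f_n$, $f$, and $G$ by constants and affects none of our conclusions, so we do this freely. Either of the next two conditions will give \eqref{eq:coupling}.

\begin{condition}[Bounded smooth losses]\label{cond:smooth}
We have $\ell(\theta,x)=\sum_{j\ge1}a_j(\theta)T_j(x)$, where the $a_j$ are continuous, the $T_j$ are measurable, and
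\begin{enumerate}
\item $\sup_x\sum_jj^{2r}T_j(x)^2<\infty$ for some $r>1$;
\item $\sum_jZ_ja_j$ converges uniformly on $\Theta$ almost surely, for $Z_1,Z_2,\ldots$ i.i.d.\ $\mathcal N(0,1)$.
\end{enumerate}
\end{condition}

This holds if $\ell$ has enough bounded derivatives in either $\theta$ or $x$ (Proposition~\ref{prop:smooth}). In the second case $\Theta$ may be infinite-dimensional.

Below, \emph{subanalytic} means globally subanalytic. This class of sets and functions contains the semialgebraic ones, and the restrictions of analytic functions to compact subanalytic sets.

\begin{condition}[Analytic losses]\label{cond:analytic}
The set $\Theta\subseteq\R^D$ is compact and subanalytic. On some open set $U\supseteq\Theta$, the function $\ell(\cdot,x)$ is continuous for each $x$, and $\theta\mapsto\ell(\theta,\cdot)$ is real-analytic as a map into $L^4(P)$. That is, near each $\theta^*\in U$ it equals a power series $\sum_\alpha y_\alpha(\theta-\theta^*)^\alpha$ with $\sum_\alpha\|y_\alpha\|_{L^4}\,\delta^{|\alpha|}<\infty$ for some $\delta>0$.
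\end{condition}

This is the kind of analyticity assumed in singular learning theory, but without \eqref{eq:bernstein}.

\begin{theorem}[Bernstein--von Mises without regularity]\label{thm:bvm}
Assume Condition~\ref{cond:smooth} or Condition~\ref{cond:analytic}. Then one can construct on a single probability space a continuous version of $G$ and, for each $n$, an i.i.d.\ sample of size $n$ from $P$, such that \eqref{eq:coupling} holds. In particular, \eqref{eq:bvm} holds.
\end{theorem}

The proof is in Section~\ref{sec:pf-bvm}. The statement involves no centering or scaling. Any limit law for $\Pi_n^G$, under any rescaling of the parameter, therefore passes to $\Pi_n$. For example, suppose the loss is analytic, $f$ has a unique minimizer $\theta_0$ in the interior of $\Theta$ with positive definite Hessian $H_0$, and the prior has a positive continuous density. Theorem~5 of Miller (2021), applied to $f+G/\sqrt n$, shows that $\Pi_n^G$ approaches
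\[
\mathcal N\big(\theta_0-n^{-1/2}H_0^{-1}G'(\theta_0),\ (nH_0)^{-1}\big).
\]
This is the classical result, with the sandwich law for the center.

For analytic losses, $\Pi_n^G$ can be studied one sample path of $G$ at a time. Write
\[
\Theta_0=\{\theta:f(\theta)=\min f\},\qquad s_n(\theta)=n\big(f_n(\theta)-\min f_n\big).
\]

\begin{condition}\label{cond:prior}
The prior has support $\Theta$ and Lebesgue density $\pi_1\pi_2$, where $\pi_1\ge0$ is subanalytic and $\pi_2$ is continuous and positive on $\Theta$.
\end{condition}

\begin{theorem}[Laplace expansion]\label{thm:laplace}
Assume Conditions~\ref{cond:analytic} and~\ref{cond:prior}. There are random variables $\Lambda\in\mathbb Q$, $M\in\{0,1,2,\ldots\}$, and $C\in(0,\infty)$, determined by $G$, such that under the coupling of Theorem~\ref{thm:bvm},
\[
z_n=C\,e^{-n\min f_n}\,\frac{(\log n)^M}{n^{\Lambda}}\,\big(1+o_p(1)\big).
\]
Moreover, the law of $(\theta,s_n(\theta))$ under $\theta\sim\Pi_n$ converges weakly, in probability, to a random probability measure on $\Theta_0\times[0,\infty)$ determined by $G$.
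\end{theorem}

The proof is in Section~\ref{sec:pf-laplace}. Under \eqref{eq:bernstein}, comparison with Watanabe's expansion shows that $\Lambda$ is the real log canonical threshold of $f-\min f$ and that $M+1$ is its multiplicity. In general the exponents belong to the whole family $f+\eps G$ as $\eps\downarrow0$, and cannot be computed from $f$ alone.

\section{Coverage}\label{sec:coverage}

We consider credible sets of the form
\[
S_n(q)=\{\theta:s_n(\theta)\le q\}.
\]
For a level $\rho$, let $q_{n,\eta}$ be the smallest $q$ with $\Pi_{n,\eta}(S_n(q))\ge\rho$. As in Syring and Martin (2019), we seek a learning rate that makes coverage agree with posterior probability. The difficulty is that the correct radius may scale as an unknown power of $n$.

Let $\zeta_1,\ldots,\zeta_n$ be i.i.d.\ $\mathcal N(0,1)$ and independent of the data, with average $\bar\zeta$. For $t\in\R$ define
\[
Q(t)=n\min f_n-\min_\theta\sum_{i=1}^n\big\{1-t(\zeta_i-\bar\zeta)\big\}\,\ell(\theta,X_i).
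\]
Choose $\tau=\tau_n\to\infty$ with $\tau=o(n^{1/4})$, and set
\[
V_n=\left(\frac{Q(\tau)+Q(-\tau)}{Q(\tau^2)+Q(-\tau^2)}\right)^{2}\big(Q(\tau^2)+\tau\,Q(-\tau)\big),
\]
with $V_n=0$ if the denominator vanishes. Since $Q$ is convex and $Q(0)=0$, we have $V_n\ge0$. Let $\hat q_n$ be the $\rho$-quantile of $V_n$ given the data.

The inflated weights swamp the noise in the data, so that the bootstrap sees the geometry of $f$ and not that of $f_n$. The second factor of $V_n$ mimics $\max_{\Theta_0}s_n$, multiplied by an unknown power of $\tau$. The first factor estimates that power and cancels it.

Call the problem \emph{sharp} if $d(\theta,\theta_0)\le c\,(f(\theta)-\min f)$ for some $c$, some $\theta_0\in\Theta_0$, and all $\theta$. In a sharp problem, the minimizers of $f_n$ are exactly $\Theta_0$ with probability tending to one.

\begin{theorem}\label{thm:coverage}
Assume Conditions~\ref{cond:analytic} and~\ref{cond:prior}, and let $1/2<\rho<1$.
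\begin{enumerate}
\item If \eqref{eq:bernstein} fails, then for every fixed $\eta>0$ and $\theta_0\in\Theta_0$,
\[
\limsup_n\ \Pr\big(\theta_0\in S_n(q_{n,\eta})\big)\le1/2.
\]
\item If the problem is not sharp, then
\[
\Pr\big(\Theta_0\subseteq S_n(\hat q_n)\big)\longrightarrow\rho .
\]
If it is sharp, the limit is $1$.
\item If the problem is not sharp and $\Pi(\Theta_0)=0$, then with probability tending to one there is a learning rate $\hat\eta_n>0$ such that $\Pi_{n,\hat\eta_n}(S_n(\hat q_n))=\rho$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:pf-coverage}. By parts 2 and 3, $S_n(\hat q_n)$ is a credible set whose posterior probability equals its limiting coverage. The same procedure serves for regular, singular, and partially identified problems.

\section{Applications}\label{sec:apps}

\subsection{Smooth parametric and nonparametric losses}

\begin{proposition}\label{prop:smooth}
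Each of the following implies Condition~\ref{cond:smooth}.
\begin{enumerate}
\item $\Theta\subseteq\R^D$, and on a neighborhood of $\Theta$ the functions $\ell(\cdot,x)$ are bounded in $C^k$, uniformly in $x$, for some integer $k>3D/2$.
\item The sample space is $[0,1]^m$, $\ell$ is jointly continuous, and the functions $\ell(\theta,\cdot)$ are bounded in the Sobolev space $H^k$, uniformly in $\theta$, for some $k>2m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(e_j)$ be the real trigonometric basis of a large torus, ordered by frequency.

(1) After multiplication by a smooth cutoff, $\ell(\theta,x)=\sum_jc_j(x)e_j(\theta)$ with $\sum_jj^{2k/D}c_j(x)^2$ bounded. Write $k/D=r+b$ with $r>1$ and $b>1/2$, and take $T_j=j^bc_j$ and $a_j=j^{-b}e_j$. The increments of the Gaussian series $\sum_jZ_ja_j$ have variance bounded by a positive power of $|\theta-\theta'|$. So the series has a continuous version, and it converges uniformly by the It\^o--Nisio theorem.

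(2) After a Sobolev extension, $\ell(\theta,x)=\sum_jc_j(\theta)e_j(x)$ with $c_j$ continuous and $\sum_jj^{2k/m}c_j(\theta)^2$ bounded. Choose $3/2<b<k/m-1/2$, and take $T_j=j^{-b}e_j$ and $a_j=j^bc_j$. Any $r\in(1,b-1/2)$ works. Uniform convergence follows from the Cauchy--Schwarz inequality, because $\sum_jZ_j^2j^{2b-2k/m}<\infty$ almost surely.
\end{proof}

Part 2 covers, for instance, density estimation with an arbitrary prior on a Sobolev ball of log-densities. The distribution $P$ need not belong to the model, or even have a density.

\subsection{Mixtures, Boltzmann machines, and neural networks}

Suppose $P$ has compact support $\mathcal X$ in a Euclidean space and $\ell$ is real-analytic on a neighborhood of $\Theta\times\mathcal X$. Cauchy's estimates then give Condition~\ref{cond:analytic} on any compact subanalytic $\Theta$. This covers the following, however badly they are specified:
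\begin{itemize}
\item the likelihood of a Gaussian mixture with covariances bounded below;
\item the likelihood or pseudolikelihood of a Boltzmann machine with hidden units;
\item the squared or logistic loss of a neural network with analytic activations.
\end{itemize}
Dirichlet priors with rational hyperparameters are allowed by Condition~\ref{cond:prior}.

\subsection{A random learning coefficient}

This is a one-sided variant of the example in Watanabe (2010). Fit the family $\mathcal N((\theta,\theta^2),I)$, with a uniform prior on $\theta\in[0,1]$. Let $P$ have mean $(0,1/2)$, identity covariance, and four moments. Up to constants, $f(\theta)=\theta^4/2$ and $G(\theta)=-N_1\theta-N_2\theta^2$, with $N_1,N_2$ independent standard normals.

If $N_1>0$, then $nf+\sqrt nG$ is minimized at a point of order $n^{-1/6}$, where its curvature is of order $n^{2/3}$. Laplace's method gives $\Lambda=1/3$. If $N_1<0$, the minimum is at $0$, with slope $\sqrt n|N_1|$, and $\Lambda=1/2$. So $\Lambda$ takes each of these values with probability $1/2$. It never equals the real log canonical threshold, which is $1/4$.

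\subsection{Principal components with a repeated eigenvalue}

Let $\ell(\theta,x)=-(\theta^\T x)^2/|\theta|^2$, with a uniform prior on $\{\theta\in\R^D:1\le|\theta|\le2\}$. Let $X$ be centered Gaussian, and suppose its largest covariance eigenvalue has multiplicity $k\ge2$. Then $nf+\sqrt nG$ is a quadratic form in $\theta/|\theta|$. Its lowest eigenvalue is separated from $k-1$ others by gaps of order $\sqrt n$, and from the rest by gaps of order $n$. Hence
\[
\Lambda=\frac{D-k}{2}+\frac{k-1}{4}.
\]
The real log canonical threshold accounts for the first term only. Condition \eqref{eq:bernstein} fails here, so by Theorem~\ref{thm:coverage} every fixed learning rate undercovers.

\section{Previous work}\label{sec:previous}

\subsection{BvM theorems}

Chernozhukov and Hong (2003), Kleijn and van der Vaart (2012), and Miller (2021) obtain normal limits from a nondegenerate quadratic approximation. Brunel (2026) allows nonsmooth losses and constraints when the posterior is log-concave. Mildner (2026) proves contraction rates for Gibbs posteriors on general spaces. Berk (1966) showed that a misspecified posterior may fail to settle when the optimum is not unique. Theorem~\ref{thm:laplace} shows that for analytic losses it nevertheless converges in distribution.

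Gaussian process approximations of statistical problems appear in asymptotic equivalence theory (Nussbaum, 1996) and in weakly identified moment models (Andrews and Mikusheva, 2022). We know of no earlier total variation approximation of the posterior that is free of assumptions on $f$. In the regular case, Miller's theorems give more than ours in two respects: convergence is almost sure, and $\Theta$ need not be compact.

\subsection{Singular models}

Watanabe (2009, 2018) derives the asymptotics of $z_n$ and of the posterior under \eqref{eq:bernstein}. That condition keeps the posterior within $d$-distance $O(n^{-1/2})$ of $\Theta_0$, where weak convergence of a normalized empirical process is enough. The expansion of Nagayasu and Watanabe (2020) has exponents that depend on which of finitely many optima the data favor, an earlier instance of a random $\Lambda$. The extension to reinforcement learning by Elliott et al.\ (2026) assumes an analogue of \eqref{eq:bernstein}. Wang and Yang (2026) use singular learning theory to obtain nonasymptotic risk bounds for Gibbs posteriors.

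\subsection{Calibration}

Syring and Martin (2019) tune the learning rate with the ordinary bootstrap. Chen et al.\ (2018) obtain coverage of identified sets from posterior quantiles of the loss, assuming a local quadratic expansion in a reduced-form parameter. Chernozhukov et al.\ (2007) calibrate level sets by subsampling, given a rate and a limit law. Our statistic $V_n$ combines the inflated weights of the numerical bootstrap (Hong and Li, 2020) with rate estimation in the spirit of Bertail et al.\ (1999). What is new is that the required rate and limit law are proved for every analytic loss, so nothing further has to be assumed.

\subsection{Proof techniques}

Theorem~\ref{thm:conc} is a quantitative relative of the uniqueness of Gaussian maximizers (Kim and Pollard, 1990). Perturbing by an independent copy of the process is a standard device in the study of chaos and superconcentration (Chatterjee, 2014).

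The coupling uses Lindeberg's method, together with a log-determinant count familiar from linear bandits (Abbasi-Yadkori et al., 2011). The couplings of Zaitsev (1987) and Eldan et al.\ (2020) for bounded vectors lose factors of the dimension, which we cannot afford under Condition~\ref{cond:smooth}.

Dividing the loss by a monomial after resolving singularities is Watanabe's idea. We apply it to $d^2$ on $\Theta\times\Theta$ in place of $f$ on $\Theta$, and this makes \eqref{eq:bernstein} unnecessary.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abbasi-Yadkori, Y., P\'al, D., and Szepesv\'ari, C. (2011). Improved algorithms for linear stochastic bandits. \emph{Adv. Neural Inf. Process. Syst.} 24.
\item Andrews, I. and Mikusheva, A. (2022). Optimal decision rules for weak GMM. \emph{Econometrica} 90, 715--748.
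\item Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Ann. Math. Statist.} 37, 51--58.
\item Bertail, P., Politis, D. N., and Romano, J. P. (1999). On subsampling estimators with unknown rate of convergence. \emph{J. Amer. Statist. Assoc.} 94, 569--579.
\item Bierstone, E. and Milman, P. D. (1988). Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67, 5--42.
\item Bissiri, P. G., Holmes, C. C., and Walker, S. G. (2016). A general framework for updating belief distributions. \emph{J. R. Stat. Soc. B} 78, 1103--1130.
\item Borell, C. (1974). Convex measures on locally convex spaces. \emph{Ark. Mat.} 12, 239--252.
\item Brunel, V.-E. (2026). Bernstein--von Mises theorem for log-concave posteriors. arXiv:2602.10256.
\item Chatterjee, S. (2014). \emph{Superconcentration and Related Topics}. Springer.
\item Chen, X., Christensen, T. M., and Tamer, E. (2018). Monte Carlo confidence sets for identified sets. \emph{Econometrica} 86, 1965--2018.
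\item Chernozhukov, V. and Hong, H. (2003). An MCMC approach to classical estimation. \emph{J. Econometrics} 115, 293--346.
\item Chernozhukov, V., Hong, H., and Tamer, E. (2007). Estimation and confidence regions for parameter sets in econometric models. \emph{Econometrica} 75, 1243--1284.
\item Cluckers, R. and Miller, D. J. (2011). Stability under integration of sums of products of real globally subanalytic functions and their logarithms. \emph{Duke Math. J.} 156, 311--348.
\item Cluckers, R. and Miller, D. J. (2013). Lebesgue classes and preparation of real constructible functions. \emph{J. Funct. Anal.} 264, 1599--1642.
\item Comte, G., Lion, J.-M., and Rolin, J.-P. (2000). Nature log-analytique du volume des sous-analytiques. \emph{Illinois J. Math.} 44, 884--888.
\item van den Dries, L. and Miller, C. (1996). Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84, 497--540.
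\item Eldan, R., Mikulincer, D., and Zhai, A. (2020). The CLT in high dimensions: quantitative bounds via martingale embedding. \emph{Ann. Probab.} 48, 2494--2524.
\item Elliott, C., Urdshals, E., Quarel, D., Farrugia-Roberts, M., and Murfet, D. (2026). Stagewise reinforcement learning and the geometry of the regret landscape. arXiv:2601.07524.
\item Hironaka, H. (1964). Resolution of singularities of an algebraic variety over a field of characteristic zero. \emph{Ann. of Math.} 79, 109--326.
\item Hong, H. and Li, J. (2020). The numerical bootstrap. \emph{Ann. Statist.} 48, 397--412.
\item Kim, J. and Pollard, D. (1990). Cube root asymptotics. \emph{Ann. Statist.} 18, 191--219.
\item Kleijn, B. J. K. and van der Vaart, A. W. (2012). The Bernstein--von Mises theorem under misspecification. \emph{Electron. J. Stat.} 6, 354--381.
\item Mildner, T. (2026). Asymptotics of Gibbs posterior measures on infinite-dimensional hypothesis spaces. arXiv:2611.23214.
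\item Miller, J. W. (2021). Asymptotic normality, concentration, and coverage of generalized posteriors. \emph{J. Mach. Learn. Res.} 22(168), 1--53.
\item Nagayasu, S. and Watanabe, S. (2020). Asymptotic behavior of free energy when optimal probability distribution is not unique. arXiv:2012.08338.
\item Nussbaum, M. (1996). Asymptotic equivalence of density estimation and Gaussian white noise. \emph{Ann. Statist.} 24, 2399--2430.
\item Syring, N. and Martin, R. (2019). Calibrating general posterior credible regions. \emph{Biometrika} 106, 479--486.
\item Wang, C. and Yang, Y. (2026). PAC-Bayes bounds for Gibbs posteriors via singular learning theory. arXiv:2604.17219.
\item Watanabe, S. (2009). \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.
\item Watanabe, S. (2010). Asymptotic learning curve and renormalizable condition in statistical learning theory. arXiv:1001.2957.
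\item Watanabe, S. (2018). \emph{Mathematical Theory of Bayesian Statistics}. CRC Press.
\item Zaitsev, A. Yu. (1987). On the Gaussian approximation of convolutions under multidimensional analogues of S. N. Bernstein's inequality conditions. \emph{Probab. Theory Related Fields} 74, 535--566.
\end{list}}

\newpage
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\begin{center}{\Large\bf Supplementary material}\end{center}

We use the following published facts from real analytic geometry.

\begin{enumerate}
\item[(F1)] Subanalytic sets and functions are closed under algebraic operations, Boolean operations, projections, and maximization over some of the variables. As $\eps\downarrow0$, a subanalytic function of $\eps$ either vanishes identically or is asymptotic to $c\eps^a$, with $c\ne0$ and $a\in\mathbb Q$ (van den Dries and Miller, 1996).

\item[(F2)] If $F(\theta,\eps)$ is subanalytic and integrable in $\theta$ for each $\eps$, then $\int F\,d\theta$ is a finite sum of products of subanalytic functions of $\eps$ and logarithms of such functions (Comte et al., 2000; Cluckers and Miller, 2011, Theorem~1.3). As $\eps\downarrow0$, it therefore either vanishes identically or is asymptotic to $c\eps^a|\log\eps|^b$, with $c\ne0$, $a\in\mathbb Q$, and $b\in\{0,1,\ldots\}$.

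\item[(F3)] Take finitely many subanalytic functions on a subanalytic set. Up to a null set, the domain is a finite disjoint union of analytic diffeomorphic images of sets $B\times(0,1)^k$, with $B$ bounded and open. On each of these, the absolute value of each function, and of the Jacobian, is either zero or within constant factors of a monomial in the last $k$ coordinates with rational exponents (Cluckers and Miller, 2013, Theorem~1.5).

\item[(F4)] Let $h$ be real-analytic on an open subset of $\R^m$. Each point has a neighborhood that is the image of an $m$-dimensional analytic manifold under a proper analytic map $\chi$ with the following property. In suitable coordinates centered at any point of the manifold, $h\circ\chi$ is zero or is a monomial times a nonvanishing analytic function (Hironaka, 1964; Bierstone and Milman, 1988).
\end{enumerate}

The letter $c$, when used as a constant, may change from line to line.

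\section{Proof of the concentration result}\label{sec:pf-conc}

\begin{proof}[Proof of Theorem~\ref{thm:conc}]
Let $\Psi(g)$ denote either $\log\int e^{-h-g}\,d\Pi$ or $\max(-h-g)$. Let $G'$ be an independent copy of $G$, and put $t=\sqrt2L$ and $b=\sqrt{a^2+t^2}$. Each of $aG\pm tG'$ has the law of $bG$. Also $\Psi(bG)-\Psi(aG)\le(b-a)\max(-G)$, and $b-a\le t^2/(2a)$. Hence
\[
J:=\Psi(aG+tG')+\Psi(aG-tG')-2\Psi(aG)\quad\text{satisfies}\quad\E J\le t^2\omega/a=2\omega L^2/a.
\]
Put $\Gamma(\theta,\theta')=t|G'(\theta)-G'(\theta')|$. Since a standard normal has absolute mean at least $1/\sqrt2$, we have $\E\,\Gamma\ge Ld$.

For the first choice of $\Psi$, symmetry in $(\theta,\theta')$ gives $J=\log\iint\cosh\Gamma\,d\mu\,d\mu$. The functional $u\mapsto\log\iint e^u\,d\mu\,d\mu$ and the function $\log\cosh$ are both convex. Two applications of Jensen's inequality give
\[
\E(J\mid G)\ge\log\iint\exp(\E\log\cosh\Gamma)\,d\mu\,d\mu\ge\log\iint\cosh(Ld)\,d\mu\,d\mu .
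\]
This proves \eqref{eq:conc1}.

For the second choice, $J=\max_{\theta,\theta'}\{\Gamma(\theta,\theta')-s(\theta)-s(\theta')\}$. Moving the conditional expectation inside the maximum gives \eqref{eq:conc2}.
\end{proof}

\section{Proofs of the Gaussian approximation results}\label{sec:pf-bvm}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $\mu=\Pi^G_{n,\eta}$ and $\kappa=\iint\cosh(\eta L_nd)\,d\mu\,d\mu-1$. Apply \eqref{eq:conc1} with $a=\eta\sqrt n$ and $L=\eta L_n$. This gives
\[
\E\log(1+\kappa)\le2\omega L_n^2/\sqrt n,
\]
which tends to zero uniformly in $\Pi$ and $\eta\le1$.

We have $e^x=\cosh x+\sinh x$ and $\sinh^2x=(\cosh x-1)(\cosh x+1)$. By the Cauchy--Schwarz inequality,
\[
\iint e^{\eta L_nd}\,d\mu\,d\mu\le1+\kappa',\qquad\kappa':=\kappa+\sqrt{\kappa(\kappa+2)}.
\]
So there is a point $\theta^*$ with $\int e^{\eta L_nd(\theta,\theta^*)}\mu(d\theta)\le1+\kappa'$. Put $v=\exp(-\eta(R_n-R_n(\theta^*)))$. Then $\Pi_{n,\eta}$ is proportional to $v\,d\mu$, and $|\log v|\le\Delta_n+\eta L_nd(\cdot,\theta^*)$. Therefore
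\[
\|\Pi_{n,\eta}-\mu\|_{\TV}\le\int|v-1|\,d\mu\le e^{\Delta_n}(1+\kappa')-1 .
\]
The right side tends to zero in probability, uniformly in $\Pi$ and $\eta$. The left side is at most one, so \eqref{eq:bvm} follows.
\end{proof}

For a real sequence $y$, write $|y|_r^2=\sum_jj^{2r}y_j^2$. Let $Z=(Z_j)$ denote a sequence of independent standard normals.

\begin{lemma}\label{lem:smoothing}
Let $r>1$. Let $Y,Y_1,\ldots,Y_n$ be i.i.d.\ centered random sequences with $|Y|_r\le b$ almost surely. Put $S=\sum_iY_i$, and let $W$ be centered Gaussian with the covariance of $S$. If $Z$ is independent of $S$ and of $W$, then the laws of $S+Z$ and $W+Z$ are within $c_rb$ in total variation. The constant $c_r$ depends only on $r$.
\end{lemma}

\begin{proof}
We may assume $b\le1$. It is enough to treat the first $N$ coordinates, with a bound free of $N$, so we work in $\R^N$. Let $\Sigma=\E YY^\T$, so that $\Sigma\preceq I$. Put $h_k=Y^\T(I+k\Sigma)^{-1}Y$, and note that $h_k\le b^2$.

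\emph{Step 1: replacement.} Replace $Y_1,\ldots,Y_n$, in this order, by independent $\mathcal N(0,\Sigma)$ vectors. When $Y_k$ is replaced, the rest of the sum contains an independent Gaussian vector with covariance
\[
C_k=I+(k-1)\Sigma\succeq\tfrac12(I+k\Sigma).
\]
Convolving a $[0,1]$-valued test function with this Gaussian gives a smooth function. Its third derivative in direction $y$ is at most $\sqrt6\,(y^\T C_k^{-1}y)^{3/2}$ in absolute value. For $Y'\sim\mathcal N(0,\Sigma)$,
\[
\E(Y'^\T C_k^{-1}Y')^{3/2}\le3^{3/4}\big(\E\,Y'^\T C_k^{-1}Y'\big)^{3/2}\le3^{3/4}\,\E(Y^\T C_k^{-1}Y)^{3/2}.
\]
Since $Y$ and $Y'$ have the same first two moments, Taylor's theorem bounds the total variation distance by $c\sum_{k=1}^n\E h_k^{3/2}$, with $c$ absolute.

\emph{Step 2: counting.} Fix $\lambda>0$, and put
\[
m(\lambda)=\sum_{k=1}^n\Pr(h_k>\lambda),\qquad A_k=\sum_{i=1}^k\E\big[YY^\T\I(h_i>\lambda)\big],\qquad A_0=0.
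\]
Then $A_k\preceq k\Sigma$, so $h_k\le Y^\T(I+A_k)^{-1}Y$. By concavity of $\log\det$,
\[
\lambda\Pr(h_k>\lambda)\le\mathrm{tr}\big((I+A_k)^{-1}(A_k-A_{k-1})\big)\le\log\det(I+A_k)-\log\det(I+A_{k-1}).
\]
Sum over $k$ and apply Hadamard's inequality. This gives $\lambda m(\lambda)\le\sum_j\log(1+(A_n)_{jj})$. Moreover $\sum_jj^{2r}(A_n)_{jj}\le b^2m(\lambda)$.

Choose $\alpha$ with $1/(2r+1)<\alpha<1/3$, which is possible because $r>1$. Using $\log(1+x)\le x^\alpha/\alpha$ and H\"older's inequality,
\[
\lambda m(\lambda)\le\frac1\alpha\big(b^2m(\lambda)\big)^\alpha\Big(\sum_jj^{-2r\alpha/(1-\alpha)}\Big)^{1-\alpha}.
\]
The series converges, so $m(\lambda)\le c\,(b^{2\alpha}/\lambda)^{1/(1-\alpha)}$ with $c$ depending only on $r$. Since $1/(1-\alpha)<3/2$,
\[
\sum_{k=1}^n\E h_k^{3/2}=\frac32\int_0^{b^2}\lambda^{1/2}m(\lambda)\,d\lambda\le c\,b.\qedhere
\]
\end{proof}

Suppose the $Y_i$ are functions of the $X_i$, and let $\kappa>0$. Apply the lemma to $Y_i/\kappa$, take a maximal coupling, and attach the remaining variables through their conditional distributions. This gives a joint law for the sample, $W$, and two copies $Z,Z'$ of the noise sequence, under which
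\begin{equation}\label{eq:glue}
\Pr\big(S-W=\kappa(Z'-Z)\big)\ge1-c_rb/\kappa .
\end{equation}

In the analytic case we need coordinates in which the coupling error is automatically Lipschitz for $d$. Whenever Condition~\ref{cond:analytic} is in force, we fix $\theta_0\in\Theta_0$ and normalize the loss so that $\ell(\theta_0,\cdot)=0$. Then $f\ge0$, and $f$ is analytic on $U$.

\begin{lemma}\label{lem:analytic}
Assume Condition~\ref{cond:analytic}, and let $d(\theta,\theta')^2=\mathrm{Var}(\ell(\theta,X)-\ell(\theta',X))$. There are a closed subspace $\HH\subseteq\ell^2$, summable weights $\lambda_j>0$, and a linear map $y\mapsto g_y$ with the following properties.
\begin{enumerate}
\item For $y\in\HH$, the function $g_y:\Theta\to\R$ is continuous and subanalytic, $g_y(\theta_0)=0$, and
\begin{equation}\label{eq:lip}
|g_y(\theta)-g_y(\theta')|\le d(\theta,\theta')\sum_j\lambda_j|y_j|.
\end{equation}
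\item There is a centered random element $Y=Y(X)$ of $\HH$ with $\E|Y|_2^4<\infty$ and $g_Y=\ell(\cdot,X)-f$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A(\theta,\theta')=\ell(\theta,X)-\ell(\theta',X)-f(\theta)+f(\theta')$. This is an analytic map from $U\times U$ into $L^4(P)$, so $d^2=\E A^2$ is analytic. Let $K=[-1,1]^{2D}$.

Apply (F4) to $d^2$, use compactness, and rescale small coordinate neighborhoods. We obtain finitely many analytic maps $\chi_k$ from neighborhoods of $K$ into $U\times U$ such that:
\begin{itemize}
\item the sets $\chi_k(K)$ cover $\Theta\times\Theta$;
\item $d\circ\chi_k$ is within constant factors of $|m_k|$ on $K$, where $m_k$ is a monomial or zero;
\item $A\circ\chi_k(u)=\sum_\alpha y_{k,\alpha}u^\alpha$ on $K$, with $\|y_{k,\alpha}\|_{L^4}\le c\,4^{-|\alpha|}$.
\end{itemize}
For any $\phi\in L^2(P)$, the scalar analytic function $\E[\phi\,A\circ\chi_k(u)]$ is bounded by a multiple of $|m_k(u)|$. Its power series is therefore divisible by $m_k$. So $y_{k,\alpha}=0$ unless $m_k$ divides $u^\alpha$, and
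\[
A\circ\chi_k(u)=m_k(u)\sum_\alpha Y_{k,\alpha}(u/2)^\alpha,\qquad\|Y_{k,\alpha}\|_{L^4}\le c\,2^{-|\alpha|}.
\]
We take $Y_{k,\alpha}=0$ if $m_k=0$. These coefficients are centered because $A$ is. Enumerate the pairs $(k,\alpha)$ by an index $j$, in order of increasing $|\alpha|$. Then $j\le c(1+|\alpha|)^{2D}$, so $\sum_jj^2\|Y_j\|_{L^4}<\infty$ and $\E|Y|_2^4<\infty$.

Let $\HH$ consist of those $y\in\ell^2$ for which there is a function $g:\Theta\to\R$ with $g(\theta_0)=0$ and
\begin{equation}\label{eq:chart}
g(\theta)-g(\theta')=m_k(u)\sum_\alpha y_{k,\alpha}(u/2)^\alpha\quad\text{whenever }u\in K,\ \chi_k(u)=(\theta,\theta')\in\Theta\times\Theta .
\end{equation}
Here $y_{k,\alpha}$ now denotes the coordinates of $y$. Taking $\theta'=\theta_0$ shows that $g=g_y$ is unique and linear in $y$. Inequality \eqref{eq:lip} holds with $\lambda_j=c\,2^{-|\alpha|}$. It implies that $g_y$ is continuous and that $\HH$ is closed. The series in \eqref{eq:chart} is analytic on $(-2,2)^{2D}$. So the graph of $g_y$ is a finite union of projections of subanalytic sets, and $g_y$ is subanalytic.

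Finally, take $y=Y$ and $g=\ell(\cdot,X)-f$. Then \eqref{eq:chart} holds almost surely for each admissible $(k,u)$. Both sides are almost surely continuous in $u$, so it holds almost surely for all of them at once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bvm}]
In each case $G$ will be a linear image of a Gaussian sequence $\xi$ whose law does not depend on $n$. It suffices to couple $\xi$ with a sample of size $n$, separately for each $n$. The samples can then be drawn conditionally on one copy of $\xi$.

\emph{Under Condition~\ref{cond:smooth}.} Part 2 of the condition implies $\sup_\theta\sum_{j>N}a_j(\theta)^2\to0$. So $\mathcal Ay=\sum_jy_ja_j$ defines a bounded map from $\ell^2$ to $C(\Theta)$. Let $Y_i=T(X_i)-\E T(X)$, which is bounded in the norm $|\cdot|_r$. Let $\xi$ be centered Gaussian with the covariance of $Y_1$, and put $G=\mathcal A\xi$ and $W=\sqrt n\,\xi$. Then $R_n=\mathcal A(S-W)$.

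Fix an integer $m$. On the event in \eqref{eq:glue},
\[
R_n=\kappa\Big(\sum_jZ_j'a_j-\sum_jZ_ja_j\Big),
\]
and each series has a tight law on $C(\Theta)$ that does not depend on $n$. By taking $\kappa$ large, we get couplings and a compact set $\mathcal K\subseteq C(\Theta)$ with $\Pr(R_n\in\mathcal K)\ge1-1/m$ for all $n$.

If $d(\theta,\theta')=0$, then $R_n(\theta)=R_n(\theta')$ almost surely. By continuity and separability, this holds almost surely for all such pairs at once. We may therefore shrink $\mathcal K$ to the compact set of its members with this property. As $L\uparrow\infty$, the continuous functions
\[
(g,\theta,\theta')\mapsto\big(g(\theta)-g(\theta')-L\,d(\theta,\theta')\big)_+
\]
decrease to zero on the compact set $\mathcal K\times\Theta\times\Theta$. By Dini's theorem the convergence is uniform. So with $L_n=n^{1/8}$ there is $n_m$ such that $\Pr(\Delta_n>1/m)\le1/m$ for $n\ge n_m$. Take $n_m$ increasing, and use the $m$th coupling for $n_m\le n<n_{m+1}$. This gives \eqref{eq:coupling}.

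\emph{Under Condition~\ref{cond:analytic}.} Let $Y_i=Y(X_i)$ as in Lemma~\ref{lem:analytic}, and let $\xi$ be a centered Gaussian element of $\HH$ with the covariance of $Y$. Put $G=g_\xi$ and $W=\sqrt n\,\xi$. Then $R_n=g_{S-W}$.

Choose $\delta_n\to0$ so slowly that, with $b_n=\delta_nn^{1/4}$,
\[
\delta_n^{-2}\,\E\big[|Y|_2^4\,\I(|Y|_2>b_n)\big]\longrightarrow0 .
\]
Write $Y_i=Y_i^{(1)}+Y_i^{(2)}$, where $Y_i^{(1)}$ is $Y_i\I(|Y_i|_2\le b_n)$ minus its mean. Let $S^{(1)},S^{(2)}$ be the corresponding sums. Realize $W=W^{(1)}+W^{(2)}$, where the pair is centered Gaussian with the covariance of $(S^{(1)},S^{(2)})$. In the $\ell^2$ norm,
\[
\E\|W^{(2)}\|^2=\E\|S^{(2)}\|^2\le n\,b_n^{-2}\,\E\big[|Y|_2^4\,\I(|Y|_2>b_n)\big]=o(\sqrt n).
\]
Couple $S^{(1)}$ and $W^{(1)}$ by \eqref{eq:glue}, with $r=2$, $b=2b_n$, and $\kappa=\sqrt{\delta_n}\,n^{1/4}$. Draw $W^{(2)}$ conditionally on $W^{(1)}$. With probability tending to one,
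\[
S-W=\kappa(Z'-Z)+S^{(2)}-W^{(2)}.
\]
Since $\sum_j\lambda_j<\infty$, it follows that $\sum_j\lambda_j|(S-W)_j|=o_p(n^{1/4})$. By \eqref{eq:lip}, there are constants $L_n=o(n^{1/4})$ for which $\Pr(\Delta_n=0)\to1$.
\end{proof}

\section{Proof of the Laplace expansion}\label{sec:pf-laplace}

The exponential function is not subanalytic, so (F2) does not apply to $z_n$ directly. The next lemma gets around this by using negative powers in its place.

\begin{lemma}\label{lem:tame}
Let $\Theta\subseteq\R^D$ be compact and subanalytic, and let $\pi_1\ge0$ be subanalytic and integrable on $\Theta$. Let $s:\Theta\times(0,1]\to[0,\infty)$ be subanalytic, and suppose that
\[
J(\eps):=\int\I(s(\theta,\eps)\le1)\,\pi_1(\theta)\,d\theta>0\quad\text{for every }\eps.
\]
Then there are $a\in\mathbb Q$, $b\in\{0,1,\ldots\}$, and a nonzero measure $\nu$ on $\Theta\times[0,\infty)$ such that
\[
\frac{1}{\eps^a|\log\eps|^b}\int_\Theta F\big(\theta,s(\theta,\eps)\big)\,\pi_1(\theta)\,d\theta\ \xrightarrow[\eps\downarrow0]{}\ \int F\,d\nu\in\R
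\]
for every continuous $F$ with $\sup_{\theta,t}e^{t/4}|F(\theta,t)|<\infty$.
\end{lemma}

\begin{proof}
Put $v=1/(1+s)$ and $I_N(\eps)=\int v^N\pi_1\,d\theta$ for $N=0,1,2,\ldots$. By (F2),
\[
I_N(\eps)\sim c_N\,\eps^{a_N}|\log\eps|^{b_N},\qquad c_N>0 .
\]
We have $2^{-N}J\le I_N\le I_0$, and (F2) applies to $J$ as well. So the sequence $(a_N)$ is bounded. We claim that $(a_N,b_N)$ is eventually constant.

The exponent $a_N$ is the supremum of those $a$ for which
\[
\int_0^1\int_\Theta\eps^{-a-1}\,v^N\,\pi_1\,d\theta\,d\eps<\infty .
\]
Apply (F3) to the functions $\eps$, $v$, and $\pi_1$ on $\Theta\times(0,1)$. The integral is finite if and only if finitely many inequalities
\[
-(a+1)\alpha_j+N\beta_j+\gamma_j>-1
\]
hold, one for each monomial coordinate of each piece on which $\pi_1\ne0$. The coefficients do not depend on $a$ or $N$, and $\alpha_j\ge0$ because $\eps$ is bounded. The inequalities with $\alpha_j=0$ hold automatically, because the integral is finite at $a=-1$. Thus $a_N$ is the minimum of finitely many affine functions of $N$. Being bounded, it is eventually constant. From then on $b_N$ is nonincreasing, because $I_N$ is nonincreasing in $N$. So $b_N$ is eventually constant too.

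Fix $N$ beyond which $(a_N,b_N)=(a,b)$. Let $\nu_\eps$ be the image of the measure $\eps^{-a}|\log\eps|^{-b}v^N\pi_1\,d\theta$ under $\theta\mapsto(\theta,v)$. It is a measure on the compact set $\Theta\times[0,1]$. Every polynomial moment of $\nu_\eps$ stays bounded as $\eps\downarrow0$, and so converges by (F2). By the Stone--Weierstrass theorem, $\nu_\eps$ converges weakly to a finite measure $\nu_0$. Moreover $\int v\,d\nu_0=c_{N+1}>0$, so $\nu_0$ charges $\{v>0\}$.

For $F$ as in the statement, the function $v^{-N}F(\theta,1/v-1)$ extends continuously by zero to $v=0$. The lemma follows, with $\nu$ the image of $v^{-N}\I(v>0)\,d\nu_0$ under $(\theta,v)\mapsto(\theta,1/v-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laplace}]
\emph{Step 1: the Gaussian posterior.} Fix a realization of $G=g_\xi$, and set
\[
s(\theta,\eps)=\eps^{-2}\Big(f(\theta)+\eps G(\theta)-\min_\Theta(f+\eps G)\Big).
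\]
This is subanalytic, by Lemma~\ref{lem:analytic} and (F1). It is continuous in $\theta$ with minimum zero, and the prior has support $\Theta$. So Lemma~\ref{lem:tame} applies. Put
\[
\Lambda=a/2,\qquad M=b,\qquad C=2^{-b}\int e^{-t}\,\pi_2(\theta)\,\nu(d\theta,dt)\in(0,\infty).
\]
Write $s_n^G=s(\cdot,n^{-1/2})$ and $r_n=n^{-\Lambda}(\log n)^M$. For $F$ as in the lemma,
\begin{equation}\label{eq:gausslimit}
r_n^{-1}\int F(\theta,s_n^G(\theta))\,\Pi(d\theta)\longrightarrow2^{-b}\int F\,\pi_2\,d\nu .
\end{equation}
The quantities $\Lambda$, $M$, $C$, and $\pi_2\,d\nu$ are measurable in $G$, since they are recovered from such integrals by taking limits.

\emph{Step 2: comparison.} Let $\hat\theta$ be a zero of $s_n^G$. With $L_n$ as in \eqref{eq:coupling}, put $L_n'=(L_nn^{1/4})^{1/2}$ and $\delta_n=L_n/L_n'$. Then $L_n'=o(n^{1/4})$ and $\delta_n\to0$. By \eqref{eq:conc2}, there is $\kappa_n=o_p(1)$ with
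\[
L_n'\,d(\theta,\hat\theta)\le s_n^G(\theta)+\kappa_n\quad\text{for all }\theta.
\]
Combining this with \eqref{eq:coupling} gives
\[
|R_n(\theta)-R_n(\hat\theta)|\le e_n+\delta_ns_n^G(\theta),\qquad e_n:=\Delta_n+\delta_n\kappa_n=o_p(1).
\]
Now $nf_n-nf_n(\hat\theta)=s_n^G+R_n-R_n(\hat\theta)$. Once $\delta_n\le1$, the minimum of this function lies in $[-e_n,0]$. Hence
\[
|s_n-s_n^G|\le2e_n+\delta_ns_n^G\quad\text{on }\Theta .
\]
Let $\phi$ be a bounded Lipschitz function on $\Theta\times[0,\infty)$. When $e_n\le1$ and $\delta_n\le1/2$,
\[
\big|\phi(\theta,s_n)e^{-s_n}-\phi(\theta,s_n^G)e^{-s_n^G}\big|\le c\,(e_n+\delta_n)\,(1+s_n^G)\,e^{-s_n^G/2}.
\]
By \eqref{eq:gausslimit}, the right side has $\Pi$-integral $o_p(r_n)$. Therefore
\[
r_n^{-1}\int\phi(\theta,s_n(\theta))\,e^{-s_n(\theta)}\,\Pi(d\theta)\longrightarrow2^{-b}\int\phi\,e^{-t}\,\pi_2\,d\nu\quad\text{in probability}.
\]
Taking $\phi=1$ gives the expansion of $z_n$, and taking ratios gives the weak convergence. Since $s_n/n\to f-\min f$ uniformly in probability, the limit measure is carried by $\Theta_0\times[0,\infty)$.
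\end{proof}

\section{Proof of the coverage result}\label{sec:pf-coverage}

\begin{proof}[Proof of Theorem~\ref{thm:coverage}]
Fix any $\theta_0\in\Theta_0$ and keep the normalization $\ell(\theta_0,\cdot)=0$. A change of normalization adds a linear function of $t$ to $Q(t)$, which leaves $V_n$ unchanged. Put $\sigma(\theta)=d(\theta,\theta_0)$. By \eqref{eq:lip}, $|g_y|\le c\,\|y\|\,\sigma$ for $y\in\HH$. Define
\[
\xi_n=n^{-1/2}\sum_iY_i,\qquad\xi_n^*=n^{-1/2}\sum_i(\zeta_i-\bar\zeta)Y_i,
\]
so that $f_n=f+n^{-1/2}g_{\xi_n}$. By the central limit theorem in $\HH$, $\xi_n$ converges in distribution to $\xi$. Given the data, $\xi_n^*$ is centered Gaussian with the empirical covariance, which converges almost surely in trace norm. So its conditional law also converges to the law of $\xi$.

Suppose the problem is sharp. Then $\sigma\le cf$, so $|f_n-f|\le f/2$ on $\Theta$ with probability tending to one. On that event the zero set of $s_n$ is $\Theta_0$. Since $\hat q_n\ge0$, the coverage tends to one. Sharpness also implies \eqref{eq:bernstein}, because $\sigma$ is bounded. From now on, assume the problem is not sharp.

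\emph{Step 1: a homogeneous limit.} The function
\[
\psi(\eps)=\max_\theta\{\eps\sigma(\theta)-f(\theta)\}
\]
is subanalytic, positive for $\eps>0$, and at most $\eps\max\sigma$. By (F1), $\psi(\eps)\sim c_0\eps^p$ as $\eps\downarrow0$, for some $c_0>0$ and $p\ge1$. By compactness, $\psi(\eps)/\eps\to\max_{\Theta_0}\sigma$. So $p>1$ exactly when $\sigma$ vanishes on $\Theta_0$.

For $y\in\HH$ and $0<\eps\le1$, put
\[
\varphi_\eps(y)=\eps^{-p}\max_\theta\{\eps g_y(\theta)-f(\theta)\}.
\]
These functions are convex, and $0\le\varphi_\eps(y)\le\eps^{-p}\psi(c\|y\|\eps)$. They are thus uniformly bounded on bounded sets, and hence uniformly Lipschitz on bounded sets. For each $y$, (F1) shows that $\varphi_\eps(y)$ has a limit $\varphi(y)$ as $\eps\downarrow0$, and the convergence is uniform on compact sets. The limit is convex and continuous, and $\varphi(ty)=t^p\varphi(y)$ for $t\ge0$. If $p=1$, then $\varphi(y)=\max_{\Theta_0}g_y$.

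\emph{Step 2: the limit is not degenerate.} Let $\theta_\eps$ attain $\psi(\eps)$. Then $\eps\sigma(\theta_\eps)\ge f(\theta_\eps)$ and $\eps\sigma(\theta_\eps)\ge\psi(\eps)>0$. The variable $N_\eps=g_\xi(\theta_\eps)/\sigma(\theta_\eps)$ is standard normal. For $t>0$, on the event $\{tN_\eps\ge2\}$,
\[
\varphi_\eps(t\xi)\ge\eps^{-p}\big(2\eps\sigma(\theta_\eps)-f(\theta_\eps)\big)\ge\eps^{-p}\psi(\eps).
\]
Let $\eps\downarrow0$ along a sequence. Fatou's lemma and homogeneity give $\Pr(\varphi(\xi)>0)\ge\Pr(\mathcal N(0,1)\ge2/t)$. The same argument applies to $\varphi(\xi)+\varphi(-\xi)$, with $|N_\eps|$ in place of $N_\eps$. Letting $t\to\infty$,
\begin{equation}\label{eq:positive}
\Pr\big(\varphi(\xi)>0\big)\ge1/2,\qquad\Pr\big(\varphi(\xi)+\varphi(-\xi)>0\big)=1 .
\end{equation}

Define $u(y)=\varphi(y)+\I(p=1)\,\varphi(-y)$ and $F(x)=\Pr(u(\xi)\le x)$. The function $u$ is convex and continuous, and $u(0)=0$. So $F(x)>0$ for $x>0$. Since Gaussian measures are log-concave (Borell, 1974), $\log F$ is concave on $(0,\infty)$. Hence $F$ is continuous there, and strictly increasing until it reaches $1$. By \eqref{eq:positive}, $F(0)\le1/2<\rho$. So there is a unique $x_\rho>0$ with $F(x_\rho)=\rho$.

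\emph{Step 3: the statistic to be calibrated.} Put $\gamma=1-p/2$. By the definitions,
\begin{equation}\label{eq:target}
s_n(\theta_0)=n^\gamma\varphi_{1/\sqrt n}(-\xi_n),\qquad
\max_{\Theta_0}s_n=s_n(\theta_0)+\sqrt n\,\max_{\Theta_0}g_{\xi_n}.
\end{equation}
The last term is zero if $p>1$, and equals $n^\gamma\varphi(\xi_n)$ if $p=1$. Thus
\[
n^{-\gamma}\max_{\Theta_0}s_n=u(-\xi_n)+o_p(1),
\]
and this converges in distribution to $F$, because $\xi$ is symmetric.

\emph{Step 4: the bootstrap.} For $t\in\{\tau,\tau^2\}$ and either choice of sign,
\[
Q(\pm t)=-s_n(\theta_0)+n^\gamma t^p\,\varphi_{t/\sqrt n}\big(\pm\xi_n^*-\xi_n/t\big).
\]
Here $t\to\infty$ and $t/\sqrt n\to0$. Also $s_n(\theta_0)=O_p(n^\gamma)$, and $\xi_n$ and $\xi_n^*$ are tight. By Step 1,
\[
Q(\pm t)=n^\gamma t^p\big(\varphi(\pm\xi_n^*)+o_p(1)\big),
\]
under the joint law of the data and the weights. Together with \eqref{eq:positive}, this gives
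\begin{align*}
\frac{Q(\tau)+Q(-\tau)}{Q(\tau^2)+Q(-\tau^2)}&=\tau^{-p}\big(1+o_p(1)\big),\\
Q(\tau^2)+\tau Q(-\tau)&=n^\gamma\tau^{2p}\big(\varphi(\xi_n^*)+\tau^{1-p}\varphi(-\xi_n^*)+o_p(1)\big).
\end{align*}
Therefore $n^{-\gamma}V_n=u(\xi_n^*)+o_p(1)$. The conditional law of $n^{-\gamma}V_n$ converges in probability to $F$, so $n^{-\gamma}\hat q_n\to x_\rho$ in probability. By Step 3,
\[
\Pr\Big(\max_{\Theta_0}s_n\le\hat q_n\Big)\longrightarrow F(x_\rho)=\rho .
\]
This proves part 2.

\emph{Step 5: part 1.} If $p\ge2$, then $\psi(\eps)\le c\,\eps^2$ for all $\eps>0$. Taking $\eps=\sigma(\theta)/(2c)$ gives $\sigma(\theta)^2\le4cf(\theta)$, which is \eqref{eq:bernstein}. So when \eqref{eq:bernstein} fails, $p<2$ and $\gamma>0$. Theorem~\ref{thm:laplace}, applied to the loss $\eta\ell$, gives $q_{n,\eta}=O_p(1)$. By \eqref{eq:target} and \eqref{eq:positive},
\[
\limsup_n\ \Pr\big(s_n(\theta_0)\le q_{n,\eta}\big)\le\Pr\big(\varphi(-\xi)=0\big)\le1/2 .
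\]

\emph{Step 6: part 3.} With probability tending to one, $\hat q_n>0$. Also $\hat q_n/n\to0$, and $s_n/n\to f$ uniformly, both in probability. Since $\Pi(\Theta_0)=0$, it follows that $\Pi(S_n(\hat q_n))\to0$ in probability. The map $\eta\mapsto\Pi_{n,\eta}(S_n(\hat q_n))$ is continuous and tends to this prior probability as $\eta\downarrow0$. When $\hat q_n>0$, it tends to one as $\eta\to\infty$, because the prior has support $\Theta$. So, with probability tending to one, it takes the value $\rho$.
\end{proof}

\end{document}
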